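# Local evacuation-shuffling is Schensted bumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie and Levinson proved that evacuation-shuffling, the operation governing the monodromy of real Schubert curves, is computed by a local two-phase algorithm. We give a short, self-contained proof. If a tableau is recorded by the positions of its letters, then every step of the algorithm is a Knuth equivalence, and the theorem follows from a check on three cells. In these coordinates the algorithm is one row insertion followed by one reverse column insertion. This also gives a short proof of their second main theorem, on genomic tableaux.

## 1. The theorem

We use English notation. The *reading order* of a skew shape runs through the rows from bottom to top, each from left to right. The *suffix* of a cell consists of the entries strictly after it. A filling is *ballot* if, for every $i\ge1$, every final segment of its reading word has at least as many $i$'s as $(i+1)$'s.

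Fix a partition $\beta$ with $\ell$ parts and a skew shape $\lambda/\alpha$ with $N=|\beta|+1$ cells. A *boxed filling* is a filling of $\lambda/\alpha$ with one symbol $\boxtimes$ and $\beta_i$ copies of each $i$, which is ballot when $\boxtimes$ is ignored. Let $\mathrm{In}$ be the set of boxed fillings that are semistandard when $\boxtimes$ is read as $0$. Let $\mathrm{Out}$ be the set of those that are semistandard when $\boxtimes$ is read as $\infty$. In [GL] these sets are $\mathrm{LR}(\alpha,\square,\beta,\gamma)$ and $\mathrm{LR}(\alpha,\beta,\square,\gamma)$, where $\lambda=\gamma^c$.

**Evacuation-shuffling** is the following map $\mathrm{esh}:\mathrm{In}\to\mathrm{Out}$. Let $X\in\mathrm{In}$.

1. *Rectify* $X$, with $\boxtimes=0$, by jeu de taquin slides into the cells $c_1,\dots,c_m$ of $\alpha$. Call the result $X^\circ$, and let $d_1,\dots,d_m$ be the vacated cells.
2. *Promote*: delete $\boxtimes$ from the top left cell of $X^\circ$, slide into that cell, and put $\boxtimes=\infty$ in the vacated cell. Call the result $\mathrm{pr}(X^\circ)$.
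3. *Unrectify* $\mathrm{pr}(X^\circ)$ by reverse slides into $d_m,\dots,d_1$.

**The local algorithm** starts with $X$ and $i=1$.

- *Phase 1.* While some $i$ precedes $\boxtimes$ in reading order, switch $\boxtimes$ with the nearest such $i$ and then increase $i$ by one.
- *Phase 2.* While $i\le\ell$, do the following. If the suffix of $\boxtimes$ is *tied*, meaning that it has equally many $i$'s and $(i+1)$'s, increase $i$ by one. Otherwise switch $\boxtimes$ with the nearest $i$ after it.

This is the step-by-step form of the algorithm [GL, Remark 3.3]. Definition 3.2 of [GL] merges the Phase 2 switches for each $i$ into one jump, to the nearest later $i$ with tied suffix. The result is the same, because a Phase 2 switch changes nothing after the cell that $\boxtimes$ moves to.

**Theorem 1** (Gillespie–Levinson [GL, Theorems 1.3 and 4.1]). *For every $X\in\mathrm{In}$, the local algorithm outputs $\mathrm{esh}(X)$.*

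By Levinson [L], the monodromy of the real Schubert curve $S(\alpha,\beta,\gamma)$ is $\omega=\mathrm{sh}\circ\mathrm{esh}$, where $\mathrm{sh}$ slides $\boxtimes$ back by jeu de taquin. So Theorem 1 computes $\omega$ without rectifying.

## 2. Earlier work, and what is new

The original proof [GL, §4] works with chains of dual equivalence classes. It cuts the tableau into horizontal and vertical strips in a way that depends on the input, and factors $\mathrm{esh}$ into partial evacuation-shuffles. It treats one-row $\beta$ by a separate induction, deduces Phase 1, and reduces Phase 2 to Phase 1 by rotating and transposing.

Later work uses crystals. Gillespie, Levinson and Purbhoo noted that the algorithm can be written with crystal operators [GLP1], and they proved a shifted analogue by that method [GLP2]. Brown and Moran [BM] extended the local algorithm, in both a switching form and a crystal form, from one box to an arbitrary inner tableau. The crystal route has three ingredients: the theorem that crystal operators commute with slides, an expression for promotion as a product of such operators, and a translation of that product into switches.

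**The new point** is that both phases preserve one simple invariant, the Knuth class of the word listing the *positions* of the letters (Proposition 4). Checking this takes three short cases, and Theorem 1 follows at once. We use no crystal operators, strip decompositions or symmetries, and we never compute the promotion path. We do not need the RSK correspondence, or even the fact that rectification is independent of the order of the slides.

The two lemmas of §3 are classical, and we prove them in full. The only facts assumed in the proof of Theorem 1 are the following basic properties of slides [F, §§1.2, 2.1, 5.2].

- **(S1)** A slide preserves semistandardness, commutes with standardization, and is undone by the reverse slide into the vacated cell.
- **(S2)** The hole passes through smaller entries before larger ones. Thus a slide restricts to a slide, possibly moving nothing, of the subtableau formed by any interval of values.
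- **(S3)** A slide preserves ballotness.

The first two come directly from the definition of a slide. The third is already needed to see that $\mathrm{esh}$ takes values in $\mathrm{Out}$.

The proof occupies §§3–4. In §5 we identify the algorithm with Schensted insertion, which to my knowledge is new, and we deduce the second main theorem of [GL].

## 3. Position words

Number the cells of $\lambda/\alpha$ by $1,\dots,N$ in **reverse** reading order, and identify each cell with its number. The suffix of the cell $x$ then occupies the cells smaller than $x$.

The *position word* $u(F)$ of a filling $F$ lists the cells containing the largest letter in increasing order, then those containing the next largest letter in increasing order, and so on. Writing $N,N-1,\dots,1$ into the cells in this order gives the standardization of $F$, which has the same position word. As usual, $F$ is semistandard if and only if its standardization is standard.

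*Knuth equivalence* $\equiv$ of words with distinct letters [K] is generated by the following moves on three consecutive letters:
$$yzx\leftrightarrow yxz,\qquad xzy\leftrightarrow zxy\qquad(x<y<z).$$
Below, $A,B,C,D$ denote possibly empty words, and $x,y$ denote letters.

**Lemma 2** (cf. [F, §2.1]).

*(a) If $AxyB$ is increasing, then $AyB\,x\equiv AyxB\equiv y\,AxB$.*

*(b) Suppose that $AxB$ and $CxD$ are increasing, that $|A|=|C|$, and that $AB$ and $CD$ are the upper and lower rows of a tableau of straight shape. Then $CxD\,AB\equiv CD\,AxB$.*

*Proof.* (a) Move $x$ left past $B$ by moves of the first kind. Then move $y$ left past $A$ by moves of the second kind.

(b) Use (a) to push the first $|CD|$ letters of $AB$, one at a time, into the row $CxD$. The $k$-th letter of $AB$ is smaller than the $k$-th letter of $CD$, and larger than everything then to the left of that letter in the row. So it replaces that letter, which leaves the row on the left. The letters that leave spell $CD$, and what remains is $AxB$. ∎

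The next lemma and its reduction to three cells are due to Haiman [H].

**Lemma 3.** *Let $X$ and $Y$ be fillings of $\lambda/\alpha$ with $u(X)\equiv u(Y)$. If $X$ is semistandard, then so is $Y$, and any sequence of slides vacates the same cells in $X$ as in $Y$.*

*Proof.* We may standardize, and assume that the two position words differ by one Knuth move. Then $X$ and $Y$ are *twins*: they agree except on three consecutive values, which, renamed $1,2,3$, appear in reading order as
$$213\text{ and }312,\qquad\text{or as}\qquad 132\text{ and }231.$$
In either pair, letters in consecutive positions compare in the same way in both words. We also use the following observation.

> $(*)$ In a skew shape with no $2\times2$ square, adjacent cells are consecutive in the reading order of that shape.

This is clear for cells in one row. If $t$ is directly above $b$ and another cell is read between them, then the shape contains the cell to the right of $b$ or the cell to the left of $t$. Either one forces a $2\times2$ square.

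The three values occupy a skew shape, since $X$ is standard. By $(*)$, adjacent cells of this shape compare in the same way in $X$ and $Y$. Comparisons involving any other cell are unchanged, so $Y$ is standard.

It remains to show that one slide vacates the same cell in $X$ and $Y$ and leaves them twins. The smaller and larger entries are placed identically in $X$ and $Y$, so by (S2) we need only follow the hole through the three values. Together with the hole they occupy a skew shape of four cells.

If this shape is a $2\times2$ square, the two slides are
$$\begin{matrix}\bullet&1\\2&3\end{matrix}\ \longrightarrow\ \begin{matrix}1&3\\2&\bullet\end{matrix}\qquad\text{and}\qquad\begin{matrix}\bullet&2\\1&3\end{matrix}\ \longrightarrow\ \begin{matrix}1&2\\3&\bullet\end{matrix}$$
and the claim holds.

Otherwise $(*)$ applies. Each step exchanges the hole with a neighbour in reading order, so the three-letter word never changes. If the hole has two entries to choose from, they are consecutive in that word, so they compare in the same way in $X$ and $Y$. Hence the hole follows the same path in both, and the results are twins. ∎

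## 4. Proof of Theorem 1

For a filling with one $\boxtimes$ and content $\beta$, let $R_k$ be the increasing list of the cells containing $k$. In particular $R_{\ell+1}$ is empty. The *companion* of the filling is the array $Q$ of shape $\beta$ with rows $R_1,\dots,R_\ell$. This encoding is classical; see [RW, vL].

The filling is ballot exactly when the $j$-th entry of $R_k$ is smaller than the $j$-th entry of $R_{k+1}$ whenever both exist. That is, **the filling is ballot if and only if $Q$ is a tableau.**

**Proposition 4.** *Run the local algorithm on any boxed filling $X$. Every step is defined and gives a boxed filling. The output $Y$ satisfies $u(X)\equiv u(Y)$, where $\boxtimes$ is read as $0$ in $X$ and as $\infty$ in $Y$.*

*Proof.* At any moment, let $i$ be the current index, $x$ the cell of $\boxtimes$, and $Q$ the current companion. Put
$$W=\begin{cases}R_\ell\cdots R_{i+1}\;R_i\,x\;R_{i-1}\cdots R_1&\text{in Phase 1,}\\[2pt] R_\ell\cdots R_{i+1}\;(R_i\cup x)\;R_{i-1}\cdots R_1&\text{in Phase 2,}\end{cases}$$
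where $R_i\cup x$ is written in increasing order. Phase 1 ends when $x$ exceeds every entry of $R_i$, and at that moment the two formulas agree. At the start $W=R_\ell\cdots R_1\,x=u(X)$. At the end $i=\ell+1$, so $W=x\,R_\ell\cdots R_1=u(Y)$.

We check that each step keeps $Q$ a tableau and preserves the Knuth class of $W$.

**A Phase 1 step.** Write $R_i=AyB$, where $y$ is the smallest entry larger than $x$. The step changes this row to $AxB$, moves $\boxtimes$ to $y$, and increases $i$. So the factor $AyB\,x$ of $W$ becomes $y\,AxB$, and Lemma 2(a) applies.

This is a Schensted bump, and $Q$ stays a tableau for the usual reason. One entry has decreased, so we need only compare it with the entry above. If $i>1$, then $x$ was just removed from some position $(i-1,j)$, and the entry at $(i,j)$, if any, was larger than $x$. So $x$ lands in a column $j'\le j$, under an entry smaller than $x$.

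For the two kinds of Phase 2 step, write
$$R_i=AB,\qquad R_{i+1}=CD,$$
where $A$ and $C$ consist of the entries smaller than $x$. The suffix of $\boxtimes$ has $|A|$ letters $i$ and $|C|$ letters $i+1$. By ballotness, $|A|\ge|C|$.

**An untied step: $|A|>|C|$.** Here $A$ is nonempty, and the switch replaces its last entry by the larger number $x$. The entry below, if any, lies in $D$ and so exceeds $x$. Thus $Q$ stays a tableau. The set $R_i\cup x$ does not change, so neither does $W$.

**A tied step: $|A|=|C|$.** Only $i$ changes. The factor $CD\,AxB$ of $W$ becomes $CxD\,AB$, and Lemma 2(b) applies. ∎

*Proof of Theorem 1.* Let $X\in\mathrm{In}$, and let $Y$ be the output of the local algorithm. By Proposition 4 and Lemma 3, $Y\in\mathrm{Out}$, and sliding $Y$ into $c_1,\dots,c_m$ vacates $d_1,\dots,d_m$. The resulting tableau $Y^\circ$ therefore has the same straight shape as $X^\circ$ and $\mathrm{pr}(X^\circ)$.

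Delete $\boxtimes$ from $Y^\circ$ or from $\mathrm{pr}(X^\circ)$. By (S2) and (S3), what remains is a ballot semistandard tableau of straight shape and content $\beta$. There is only one such tableau: its $i$-th row consists of $\beta_i$ copies of $i$. In both cases $\boxtimes$ occupies the one remaining cell, so $Y^\circ=\mathrm{pr}(X^\circ)$.

Applying the reverse slides into $d_m,\dots,d_1$ to both sides gives $Y=\mathrm{esh}(X)$. ∎

## 5. Two consequences

### 5.1. The algorithm is a pair of insertions

In the *row insertion* $Q\leftarrow p$, the number $p$ replaces the smallest larger entry of the first row. The bumped entry is inserted in the next row, and so on, until some entry is appended to a row. *Column insertion* $p\to Q$ is the transposed operation. Given the new cell, either insertion is undone by reverse bumping, in which each entry replaces the largest smaller one in the preceding row or column [F, §§1.1, A.2].

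**Corollary 5.** *Let a boxed filling have companion $Q$ and $\boxtimes$ in cell $p$. Let its output have companion $Q'$ and $\boxtimes$ in cell $p'$. Then*
$$(Q\leftarrow p)\;=\;(p'\to Q').$$
*The Phase 1 switches are the bumps of the row insertion. The Phase 2 switches undo the bumps of the column insertion. In particular, the algorithm permutes the set of boxed fillings.*

*Proof.* We saw that Phase 1 is row bumping. If it ends with $i=s$, then appending the current $x$ to row $s$ gives $P=(Q\leftarrow p)$. The new cell is $(s,\beta_s+1)$, where $\beta_{\ell+1}=0$.

In Phase 2 the number $|A|$ starts at $\beta_s$ and ends at $0$. It is unchanged by a tied step and drops by one at each switch. So there is exactly one switch in each of the columns $\beta_s,\dots,1$ of the companion, in that order. Each switch replaces an entry smaller than $x$ by $x$ and leaves the column increasing, so the replaced entry is the largest one smaller than $x$. This is reverse column bumping of $P$ from $(s,\beta_s+1)$.

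Finally, $(Q',p')$ determines $P$, and $P$ and $\beta$ determine $(Q,p)$. So the algorithm is injective on the finite set of boxed fillings. ∎

The proof also shows that there are exactly $s-1+\beta_s$ switches, which is the path length formula of [GL, §4.4].

**Example.** Here is the tableau of [GL, Example 3.7], beside its cell numbers.

```
. . . . . . 1 1 1        .  .  .  .  .  .  3  2  1
. . . ⊠ 1 1 2 2          .  .  .  8  7  6  5  4
. . . 1 2 2 3            .  .  . 12 11 10  9
. . . 3 3 4              .  .  . 15 14 13
. . 4 4                  .  . 17 16
2 3 5                   20 19 18
```

We row-insert $p=8$ into $Q$, and then reverse column bump from the new cell.

```
        Q                     P                     Q'
 1  2  3  6  7 12      1  2  3  6  7  8      1  2  3  6  7  8
 4  5 10 11 20         4  5 10 11 12         4  5 10 11 12
 9 14 15 19            9 14 15 19 20         9 14 15 20
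13 16 17              13 16 17              16 17 19
18                    18                    18
```

The box moves along $8,12,20$ in Phase 1, and then along $19,17,16,13$ in Phase 2. This is the path found in [GL].

### 5.2. Genomic tableaux

A *genomic tableau* [PY] is a semistandard tableau whose cells are partitioned into *genes*. A gene consists of occurrences of one letter that are consecutive in reading order, with no two in the same row. The content counts the genes of each letter. The tableau is *ballot* if keeping any one cell from each gene always gives a ballot word.

For shape $\lambda/\alpha$ and content $\beta$, one gene has two cells and all the others have one. So a ballot genomic tableau is a filling $G$ with two marked cells $x<y$ such that:

1. the cells $x,y$ hold consecutive occurrences of some letter $i$, and replacing either one by $\boxtimes$ gives a boxed filling;
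2. the cells $x,y$ are not adjacent;
3. $G$ is semistandard.

Call $(G,x,y)$ a *link* if it satisfies condition 1. Equivalently, a link is a pair of boxed fillings whose companions differ in exactly one position, which holds $x$ in one and $y$ in the other. By Proposition 4, every switch of $\boxtimes$ with a letter $i$ gives a link: write $i$ in both cells and mark them. A *gap* is a switch between non-adjacent cells.

**Theorem 6** ([GL, Theorems 1.5 and 5.6]). *Fix one of the two phases. As $X$ ranges over $\mathrm{In}$, the map sending each gap in that phase to its link is a bijection onto the ballot genomic tableaux of shape $\lambda/\alpha$ and content $\beta$.*

*Proof.* We first let $X$ range over all boxed fillings, and show that every link occurs exactly once in each phase.

Take a link whose companions differ at position $(i,j)$. In a row insertion it can only occur as $x$ bumping $y$, so start from the companion containing $y$. If $i>1$, the entry at $(i-1,j)$ is smaller than $x$. So row $i-1$ has a largest entry $x'<x$, in some column $j'\ge j$. The entry below $x'$, if any, is at least $y$. Replacing $x'$ by $x$ therefore gives a tableau, and hence a link in row $i-1$. This link is the only possible preceding bump. Continuing up to row $1$, we find exactly one insertion $Q\leftarrow p$ in which the given link occurs.

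By transposition, the link also occurs in exactly one column insertion $p'\to Q'$. By Corollary 5, it occurs exactly once in each phase.

It remains to show that if a link $(G,x,y)$ with $x,y$ non-adjacent occurs in the run of $X$, then $G$ is semistandard if and only if $X\in\mathrm{In}$. Let $W\equiv u(X)$ be the word from Proposition 4 just before the switch.

In Phase 2 we have $u(G)=W$, and Lemma 3 applies.

In Phase 1, Lemma 2(a) gives
$$W=\cdots AyB\,x\cdots\;\equiv\;\cdots AyxB\cdots,\qquad\text{while}\qquad u(G)=\cdots AxyB\cdots.$$
Thus $u(X)\equiv u(G')$, where $G'$ is the standardization of $G$ with the consecutive values in cells $x$ and $y$ exchanged. These cells are not adjacent, so $G'$ is standard if and only if $G$ is semistandard. Lemma 3 applies again. ∎

A link is the same thing as a standard set-valued tableau of shape $\beta$ with one doubled cell. The first half of this proof is a form of the uncrowding bijection for such tableaux [B, RTY].
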